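\documentclass[11pt,journal,onecolumn,draftcls]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{defi}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Qs}{{\mathcal{Q}^\star}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\xs}{x^\star}
\newcommand{\err}{\operatorname{err}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\spa}{\operatorname{span}}
\newcommand{\eps}{\varepsilon}

\title{Coherence-based Complexity of\\ Best $k$-Term Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the approximation of an arbitrary vector by $k$ atoms of a dictionary of size $n$ and coherence $\mu$. The classical guarantees for this problem require $\mu k$ to be small. We give a deterministic algorithm which uses at most $k$ atoms and reaches $1+\eps$ times the optimal squared error in time $\exp(O((1+\mu k/\eps)^2\log^3 n))$, up to a polynomial factor. Nothing is assumed about the signal or the conditioning of its best atoms. Under the exponential time hypothesis, the quadratic dependence on $\mu k/\eps$ is optimal, and time $\exp(\Omega(\mu^2k^2))$ is necessary even for an arbitrarily large approximation factor.
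\end{abstract}

\section{Introduction}

Let $A\in\R^{m\times n}$ be a dictionary with unit-norm columns, called atoms, and let $y\in\R^m$. The best $k$-term approximation problem, also known as best subset selection, is
\begin{align}
\sigma^2=\min\ \|y-Ax\|^2\quad\text{subject to }\|x\|_0\le k. \label{eq:pb}
\end{align}
It can be solved by inspecting all $\binom nk$ supports. For general dictionaries it is NP-hard, even to approximate \cite{Natarajan,DMA,FKT}.

The usual way around this obstacle is to bound the coherence $\mu$, the largest absolute inner product between two distinct atoms. When $\mu k$ is small, Orthogonal Matching Pursuit (OMP) and related procedures have provable approximation factors \cite{GMS,Tropp,DET,Livshitz}. In particular, if $\sigma=0$ and $\mu<1/(2k-1)$, OMP solves \eqref{eq:pb} exactly \cite{Tropp}. Herzet, Soussen, Idier and Gribonval \cite{HSIG} asked how much a partial knowledge of the support relaxes this condition. They proved that, once $l$ true atoms have been selected, OMP and Orthogonal Least Squares (OLS) complete the support if $\mu<1/(2k-l-1)$, and that this bound is sharp. They left the noisy case open.

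All these guarantees end before $k$ reaches $1/\mu$. A dictionary with $n\ge 2m$ has $\mu=\Omega(1/\sqrt m)$, so they only cover $k=O(\sqrt m)$. Beyond $1/\mu$, the best atoms may be nearly dependent, and the optimal coefficients need not be bounded in terms of $\|y\|$. Gilbert, Muthukrishnan and Strauss \cite{GMS} initiated the search for $(1+\eps)$-approximations under a coherence assumption, and \c{C}ivril \cite{Civril} asked how much coherence makes the problem intractable.

In this paper we determine the cost of \eqref{eq:pb} as a function of the coherence, the sparsity and the accuracy. Up to lower-order factors in the exponent, the worst-case time needed to reach the squared error $(1+\eps)\sigma^2$ with $k$ atoms is
\begin{align}
\exp\bigl((\mu k/\eps)^2\bigr). \label{eq:law}
\end{align}
The upper bound is unconditional, and the lower bound assumes the exponential time hypothesis. Thus the cost grows gradually past $k=1/\mu$, and becomes comparable to that of exhaustive search only near $k=\eps^2/\mu^2$. As in \cite{HSIG}, the algorithm relies on partial information about the solution. We show that about $(\mu k/\eps)^2$ well-chosen pieces of information always suffice, so that they can be enumerated.

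\section{Notations}

The norms $\|\cdot\|$, $\|\cdot\|_1$, $\|\cdot\|_\infty$ are the usual vector norms. For matrices, $\|\cdot\|$ and $\|\cdot\|_F$ are the spectral and Frobenius norms. We write $e_j$ for the canonical vectors, $x_\Qc$ for a subvector, and $\Qc^c$ for the complement of $\Qc$. The submatrix $X_\Qc$ has columns $\Qc$, and $X_{\Bc,\Qc}$ has rows $\Bc$ and columns $\Qc$; a colon stands for all indices. The atoms are $a_1,\dots,a_n$, with $n\ge2$, and
\begin{align*}
G=A^TA=I+E,\qquad u=A^Ty,\qquad \err(x)=\|y-Ax\|^2 .
\end{align*}
Hence $E$ has zero diagonal and entries bounded by $\mu$. We fix a solution $\xs$ of \eqref{eq:pb}, with support $\Qs$. Constants in $O(\cdot)$ and $\Omega(\cdot)$ are absolute unless stated otherwise.

\section{Approximation Algorithms and Hints}

Inputs have rational entries, and $L$ is their total bit length.

\begin{defi}[$\eps$-solution]
For $0<\eps\le1$, an $\eps$-solution of \eqref{eq:pb} is a vector $\hat x$ with $\|\hat x\|_0\le k$ and $\err(\hat x)\le(1+\eps)\sigma^2$.
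\end{defi}

A \emph{hint} is a tuple of $O(1)$ integers of absolute value $n^{O(1)}$, such as an atom index, a sign, and the iteration at which they are to be used. Suppose that a deterministic procedure reaches its goal, within a known time, when given some list of $h$ hints. We can run it on all such lists, and interrupt the runs that exceed this time or meet an undefined operation. This gives $n^{O(h)}$ outputs, one of which is good. In the analysis, the hints may therefore be chosen with full knowledge of $\xs$.

Many of our hints come from Maurey's empirical method \cite{Pisier}.

\begin{lemma}\label{lem:maurey}
Let $\|z\|_1\le s$, let $t\ge1$ be an integer, and let $\omega_1,\dots,\omega_n\ge0$. There is a vector $\tilde z=\frac st\sum_{i=1}^t\zeta_i$, with each $\zeta_i\in\{0,\pm e_1,\dots,\pm e_n\}$, such that $d=E(z-\tilde z)$ satisfies
\begin{align*}
\|d\|_\infty\le\mu s\sqrt{\frac{2\ln(8n)}{t}},\qquad
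\sum_j\omega_jd_j^2\le\frac{4\mu^2s^2}{t}\sum_j\omega_j .
\end{align*}
\end{lemma}
\begin{IEEEproof}
Draw the $\zeta_i$ independently, equal to $\operatorname{sign}(z_j)e_j$ with probability $|z_j|/s$ and to $0$ with the remaining probability. Each entry of $E\tilde z$ is an average of $t$ independent variables bounded by $\mu s$, and its mean is the corresponding entry of $Ez$. By Hoeffding's and Markov's inequalities, each of the two bounds fails with probability at most $1/4$.
\end{IEEEproof}

By the \emph{exponential time hypothesis} (ETH) we mean its randomized form: for some $c>0$, no randomized algorithm decides 3-SAT on $N$ variables in time $O(2^{cN})$. By the sparsification lemma \cite{IPZ}, the same then holds, for another $c>0$, with $N$ the number of clauses.

\section{Context and Main Results}

The following statement is representative of the known positive results.

\begin{theorem}[Greedy approximation \cite{Tropp,Livshitz}]
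If $\mu k\le1/3$, then $k$ iterations of OMP give a squared error of at most $(1+6k)\sigma^2$. If $\mu k\le1/20$, then $2k$ iterations give at most $9\sigma^2$.
\end{theorem}

With $k$ atoms and small $\mu k$, a two-phase pursuit reaches the factor $1+O(\mu k^2)$ \cite{GMS,Tropp}, and CoSaMP reaches a constant factor \cite{CoSaMP}. Das and Kempe \cite{DasKempe} analyzed OLS for small $\mu k$ and gave approximation schemes for Gram matrices with a special structure. The number of good approximations beyond the uniqueness bound was studied in \cite{AGNR}. For general dictionaries with $k\gg1/\mu$, we know of no earlier worst-case guarantee with $k$ atoms that substantially improves on exhaustive search.

On the negative side, recent work gives hardness in terms of restricted condition numbers \cite{LMW}. In terms of the coherence, the closest result is the following.

\begin{theorem}[\c{C}ivril \cite{Civril}]\label{th:civril}
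For every $\gamma>0$, no polynomial-time algorithm approximates \eqref{eq:pb} within a constant factor under the assumption $\mu\le k^{\gamma-1}$, unless Unique Games is in P.
\end{theorem}

Our main result is an approximation scheme for every dictionary, together with a converse.

\begin{theorem}[$\mu$-based complexity of $k$-term approximation]\label{th:main}
Let $\rho=1+\mu k/\eps$. A deterministic algorithm computes an $\eps$-solution for every $A$, $y$ and $k$ in time
\begin{align}
n^{O(\rho^2(\log n+\log^2\rho))}\,(L/\eps)^{O(1)}. \label{eq:time}
\end{align}
Conversely, there is an absolute constant $\eps_0>0$ with the following property. Fix $0<\gamma'<\gamma\le1/2$ and a rational function value $\eps=\eps(k)\in(0,\eps_0]$, computable in time $k^{O(1)}$, with $1/\eps(k)\le k^{O(1)}$. Under ETH, no algorithm computes an $\eps$-solution in time $\exp(O(k^{2\gamma'}))L^{O(1)}$ for all instances with $n=2k$ and $\mu k/\eps\le k^\gamma$.
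\end{theorem}

Exhaustive search can be used when $\rho\ge k$, so the exponential factor in \eqref{eq:time} can always be taken to be $\exp(O(\rho^2\log^3n))$. It is $n^{O(\log n)}$ when $\eps$ is fixed and $\mu k$ is bounded by any constant. If $\mu=O(1/\sqrt m)$, $n=m^{O(1)}$ and $\eps$ is fixed, it is $\exp(O((1+k^2/m)\log^3m))$.

The next theorem shows that a larger approximation factor does not reduce the exponent. It also strengthens Theorem~\ref{th:civril} to NP-hardness for every factor.

\begin{theorem}[Arbitrary approximation factors]\label{th:any}
Fix $0<\gamma\le1/2$. On the instances with $n\le2k$ and $\mu\le k^{\gamma-1}$, deciding whether $\sigma=0$ is NP-hard. Under ETH, there is $c>0$ such that it cannot be done in time $\exp(ck^{2\gamma})L^{O(1)}$. The same holds for approximating \eqref{eq:pb} within any finite factor.
\end{theorem}

For $n=k^{O(1)}$ and $\mu\le k^{\gamma-1}$, the cost of every constant approximation factor larger than one is therefore $\exp(k^{2\gamma+o(1)})$. The same exponent, with $\mu^2$ replaced by $1/m$, appears in the average-case cost of certifying the restricted isometry property \cite{DKWB}.

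The upper bound is proved in sections~\ref{sec:pursuit} and~\ref{sec:round}, and the lower bounds in section~\ref{sec:NC}. Enumerating small samples is a classical device for equilibria and dense optimization problems \cite{AKK,LMM,Barman}. It yields an additive error proportional to $\|\xs\|_1^2$, which may be arbitrarily larger than $\sigma^2$. Our main task is to replace $\|\xs\|_1$ by $O(\sigma\sqrt k)$, whatever the dynamic range of $\xs$ and the conditioning of $A_\Qs$, without increasing the exponent.

\section{Sufficient Running Time: Locating the Large Coefficients}\label{sec:pursuit}

In this section $\mu>0$ may be any rational upper bound on the coherence with $\mu\le1$, and $\kappa=1+\mu k$. We prove the following result.

\begin{proposition}\label{prop:pursuit}
In time $n^{O(\kappa^2(\log n+\log^2(2\kappa)))}L^{O(1)}$ one can compute a list of $n^{O(\kappa^2(\log n+\log^2(2\kappa)))}$ sets, one of which, $\Qc$, satisfies
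\begin{align}
|\Qc|\le2k,\qquad\|\xs_{\Qc^c}\|_1\le21\,\sigma\sqrt k. \label{eq:goodQ}
\end{align}
If $\sigma=0$, the list contains $\Qs$.
\end{proposition}

\subsection{Decomposition of the residual}

Let $e=y-A\xs$ and $\lambda=\sigma/\sqrt k$. If $\sigma>0$, let $v$ minimize $\|e-Av\|^2+2\lambda\|v\|_1$; otherwise let $v=0$. Comparison with the zero vector gives $\|v\|_1\le k\lambda/2$. The optimality conditions show that $\nu=A^T(e-Av)$ has $\|\nu\|_\infty\le\lambda$. Put $w=\xs+v$ and $\Sc=\Qs\cup\{j:|v_j|>\lambda\}$. Then
\begin{align}
u=Gw+\nu,\quad|\Sc|\le2k,\quad\|\nu\|_\infty\le\lambda,\quad\|w_{\Sc^c}\|_\infty\le\lambda,\quad\|w_{\Sc^c}\|_1\le k\lambda. \label{eq:decomp}
\end{align}
These objects are used only to choose the hints. It suffices to find
\begin{align}
\Qc\subset\Sc\quad\text{with}\quad\|w_{\Qc^c}\|_\infty\le20\lambda. \label{eq:goal}
\end{align}
Indeed, \eqref{eq:goal} gives $\|\xs_{\Qc^c}\|_1\le20k\lambda+\|v\|_1$, hence \eqref{eq:goodQ}. It also gives $\Qc=\Qs$ when $\sigma=0$.

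\subsection{Guided pursuit}

Let $\theta=\lceil C_0\kappa\ln(2\kappa)\rceil$, where $C_0$ is a large absolute constant, and let $p=\mu\theta$. Then
\begin{align}
2\mu^2k\le p,\qquad pk\le\kappa\theta,\qquad2pk\le\theta^2. \label{eq:param}
\end{align}
The procedure maintains a set $\Qc$ of selected indices, a set $\Zc$ of rejected indices, and a subspace $V$ of
\begin{align*}
W_\Qc=\spa\bigl(\{u\}\cup\{Ge_i:i\in\Qc\}\bigr)\subset\R^n .
\end{align*}
An index outside $\Qc\cup\Zc$ is \emph{free}. We equip $\R^n$ with the seminorm
\begin{align*}
\|f\|_*^2=p\|f_\Qc\|^2+\|f_\Zc\|^2
\end{align*}
and the corresponding bilinear form. The \emph{leverage} of a free index $j$ is
$\ell_j=\sup\{f_j^2:f\in V,\ \|f\|_*\le1\}$.

\begin{defi}
The state $(\Qc,\Zc,V)$ is admissible if $\Qc\subset\Sc$, $\Zc\cap\Sc=\emptyset$, $V\subset W_\Qc$, $\|\cdot\|_*$ is a norm on $V$, and $\ell_j\le8$ for every free $j$.
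\end{defi}

Thus $V$ is a part of $W_\Qc$ on which the free entries are controlled by the selected and rejected ones. A set $\Bc$ of free indices is selected by the following operation, which discards the directions where this control could be lost.

\medskip
\noindent\textsc{Extend}$(\Bc)$. On $V\times\R^\Bc$, consider the Euclidean norm and the quadratic form
\begin{align*}
\|(f,h)\|^2=\|f\|_*^2+p\|h\|^2,\qquad D(f,h)=\|E_\Bc h\|_*^2+p\|f_\Bc+E_{\Bc,\Bc}h\|^2 .
\end{align*}
Start with $X=V\times\R^\Bc$. While some $\xi\in X$ has $D(\xi)>\|\xi\|^2/4$, replace $X$ by the orthogonal complement of $\xi$ in $X$; this is called a \emph{removal}. Finally set $\Qc\leftarrow\Qc\cup\Bc$ and $V\leftarrow\{f+G_\Bc h:(f,h)\in X\}$.
\medskip

The pursuit starts from $\Qc=\Zc=\emptyset$ and $V=\{0\}$. Each iteration records $\Qc$, performs step 1, and then performs the first applicable step among 2, 3 and 4.
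\begin{enumerate}
\item While some free $j\notin\Sc$ has $\ell_j>1$, add such a $j$ to $\Zc$. Each of these indices is a hint.
\item If $\Bc=\{j\text{ free}:\ell_j>1\}$ is not empty, call \textsc{Extend}$(\Bc)$.
\item If $V\ne W_\Qc$, compute a nonzero $f\in W_\Qc$ that is $*$-orthogonal to $V$, and a free $j$ maximizing $|f_j|$.
\begin{enumerate}
\item If $|f_j|\le\|f\|_*$, or if no index is free, replace $V$ by $V+\R f$.
\item Otherwise, if $j\in\Sc$, call \textsc{Extend}$(\{j\})$.
\item Otherwise, add $j$ to $\Zc$ and replace $V$ by $V+\R f$. This case is signaled by a hint.
\end{enumerate}
\item If $V=W_\Qc$, obtain a set $\Bc$ from Lemma~\ref{lem:sample} below and call \textsc{Extend}$(\Bc)$.
\end{enumerate}
Steps 3a and 3c are called \emph{insertions}. Steps 2, 3a and 3b need no hint, since 3b is the default when no hint signals 3c. Note that if $\Zc=\emptyset$, $A_\Qc$ has full rank and $V=\spa(G_\Qc)$, then step 3 proposes the atom that OMP would select.

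We bound the number of rejections with a determinant potential, as in online row sampling \cite{CMP}. Fix $\bar\Zc\supset\Zc$ with $\bar\Zc\cap\Sc=\emptyset$ and $|\bar\Zc|\le\theta^2$. Let
\begin{align}
\Psi=\ln\frac{\det\bigl(p\|f_\Qc\|^2+\|f_{\bar\Zc}\|^2\bigr)_{f\in V}}{\det\bigl(p\|f_\Qc\|^2+\|f_\Zc\|^2\bigr)_{f\in V}}\ \ge0, \label{eq:psi}
\end{align}
where the determinants of the two quadratic forms are taken in the same basis of $V$. We set $\Psi=0$ if $V=\{0\}$.

\begin{lemma}\label{lem:extend}
Let the state be admissible, let $\Bc\subset\Sc\setminus\Qc$, and assume $\ell_j\le1$ for every free $j\notin\Bc$. Then \textsc{Extend}$(\Bc)$ returns an admissible state after $r\le40p|\Bc|$ removals. It increases $\dim W_\Qc-\dim V$ by at most $r$, and $\Psi$ by at most $70p|\Bc|$.
\end{lemma}

\begin{lemma}\label{lem:sample}
Let the state be admissible, with $|\Zc|\le\theta^2$, $V=W_\Qc$, and $\ell_j\le1$ for every free $j$. Assume $a=\|w_{\Qc^c}\|_\infty>20\lambda$, and put $\eta=\lambda/a$ and $s=\lceil\|w_{\Qc^c}\|_1/a\rceil$. From
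\begin{align}
O\bigl(ps+\theta\eta+\theta^2\eta^2+\mu^2s^2\log n\bigr) \label{eq:roundcost}
\end{align}
hints, one can compute in polynomial time a set $\Bc\subset\Sc\setminus\Qc$ that contains every $j\notin\Qc$ with $|w_j|\ge a/2$.
\end{lemma}

Both lemmas are proved in Appendix~\ref{app:pursuit}.

\medskip
\begin{IEEEproof}\emph{(Proposition~\ref{prop:pursuit})}
Run the pursuit with correct hints. Stop it as soon as \eqref{eq:goal} holds or $|\Zc|=\theta^2$, and let $\bar\Zc$ be the last value of $\Zc$.

\emph{Admissibility.} Step 1 does not increase any leverage. After it, all free indices with $\ell_j>1$ lie in $\Sc$. Hence Lemma~\ref{lem:extend} applies to each call of \textsc{Extend}.

In an insertion, scale $f$ so that $\max(|f_j|,\|f\|_*)=1$. Let $g=g_0+cf$ with $g_0\in V$, so that $\|g\|_*^2=\|g_0\|_*^2+c^2\|f\|_*^2$. Every free $i$ satisfies $|g_i|\le\|g_0\|_*+|c|$. In step 3a, this is at most $\sqrt2\|g\|_*$. In step 3c, we have $|c|\le|g_j|+\|g_0\|_*$, and so
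\begin{align*}
|g_i|\le2\|g\|_*+|g_j|\le\sqrt5\,\bigl(\|g\|_*^2+g_j^2\bigr)^{1/2}.
\end{align*}
In both cases the new seminorm vanishes only at $g=0$, and the new leverages are at most $5$.

\emph{Number of rejections.} Initially $\dim W_\Qc-\dim V\le1$, and each insertion decreases this difference by one. The sets $\Bc$ have total size at most $2k$. By Lemma~\ref{lem:extend}, there are at most $80pk$ removals and $N_I\le1+80pk$ insertions. Every iteration is an insertion or enlarges $\Qc$, so the run is finite.

A rejection in step 1 multiplies the denominator of \eqref{eq:psi} by $1+\ell_j>2$ and leaves the numerator unchanged. An insertion multiplies the numerator by at most $p\|f_\Qc\|^2+\|f_{\bar\Zc}\|^2\le1+\theta^2$. It multiplies the denominator by at least the squared distance from $f$ to the old $V$, in the new seminorm. This squared distance is $1$ in step 3a. In step 3c it is at least
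\begin{align*}
\min_{g\in V}\bigl(\|g\|_*^2+(f_j-g_j)^2\bigr)\ge\min_{t\in\R}\bigl(t^2+(f_j-t)^2\bigr)=1/2 .
\end{align*}
Since $\Psi$ starts at zero and stays nonnegative, \eqref{eq:param} gives
\begin{align*}
|\bar\Zc|\le N_I+\frac{N_I\ln(2+2\theta^2)+140pk}{\ln2}=O\bigl(\kappa\theta\ln(2\theta)\bigr).
\end{align*}
This is less than $\theta^2$ when $C_0$ is large enough. The run therefore ends with \eqref{eq:goal}.

\emph{Number of hints in step 4.} The quantity $a$ is at least halved between two executions of step 4. Summing over these executions, we get $\sum\eta\le1/10$. Moreover, each $j\in\Sc$ contributes at most $2$ to $\sum\|w_{\Qc^c}\|_1/a$. By \eqref{eq:decomp}, the other indices contribute at most $k\sum\eta$ altogether. Since $\|w_{\Qc^c}\|_1/a\ge1$, it follows that $\sum s\le10k$. The sum of the costs \eqref{eq:roundcost} is thus $O(\theta^2+\mu^2k^2\log n)$. This also bounds the total number of hints.

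\emph{Running time.} All steps are rational linear algebra. In particular, the vector $\xi$ of a removal is found by diagonalizing a rational quadratic form by congruence. The basis of $V$ changes by adjoining columns of $G$, except at the $O(1+pk)$ insertions and removals. Each of those multiplies its bit length by at most $n^{O(1)}$. One run therefore takes time $n^{O(1+pk)}L^{O(1)}$. Enumerating the hints proves the proposition.
\end{IEEEproof}

\section{Sufficient Running Time: Selecting $k$ Atoms}\label{sec:round}

The set $\Qc$ in \eqref{eq:goodQ} may miss atoms of $\Qs$ and contain atoms outside $\Qs$. Also, $A_\Qc$ may be singular, so a least-squares fit on $\Qc$ need not be close to $\xs$. The next proposition finds a point that is close to \emph{some} nearly optimal $k$-sparse vector. Let $\Lambda=C_1\lceil\sqrt k\rceil$, where $C_1$ is a large absolute integer.

\begin{proposition}\label{prop:local}
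Assume $1\le\sigma\le2$, and let $\Qc$ satisfy \eqref{eq:goodQ}. One can generate a list of $n^{O(1)}(n/\eps)^{O(\mu^2k^2)}$ vectors, each in polynomial time, with the following property. For some $x^0$ in the list, there is a $k$-sparse $x^1$ with
\begin{align}
\|x^1-x^0\|_1\le\Lambda,\qquad\err(x^1)\le\sigma^2+\eps/8. \label{eq:local}
\end{align}
\end{proposition}

The remaining problem is a quadratic program with a cardinality constraint. We solve it by sampling and linear programming, in the manner of \cite{AKK}, followed by pipage rounding \cite{AS}.

\begin{proposition}\label{prop:round}
Let $x^0$ be given. Suppose that some $k$-sparse $x^1$ has $\|x^1-x^0\|_1\le\Lambda$ and $\err(x^1)\le5$. From $O(1+\mu^2k^2\eps^{-2}\log n)$ hints, one can compute a $k$-sparse $\hat x$ with
\begin{align*}
\err(\hat x)\le(1+\mu)\bigl(\err(x^1)+\eps/4\bigr),
\end{align*}
in time polynomial in $1/\eps$ and in the bit length of the data.
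\end{proposition}

The proofs are given in Appendix~\ref{app:round}. We can now establish \eqref{eq:time}.

\medskip
\begin{IEEEproof}\emph{(Theorem~\ref{th:main}, upper bound)}
Replacing $\mu$ by $\max(\mu,\eps/k)$ changes $\rho$ by a factor of at most two. If $\mu>\eps/8$, then $k<8\rho$ and exhaustive search meets \eqref{eq:time}. Assume $\mu\le\eps/8$.

Compute the list of Proposition~\ref{prop:pursuit}, and a least-squares fit on each of its sets of size at most $k$. This settles the case $\sigma=0$.

If $\sigma>0$, then $\sigma^2$ is a ratio of Gram determinants of polynomial bit length. Hence, among $L^{O(1)}$ rescalings of $y$ by powers of two, one gives $1\le\sigma\le2$. For each rescaling and each set in the list, apply Proposition~\ref{prop:local} and then Proposition~\ref{prop:round}. Undo the rescaling, and return the best $k$-sparse vector found. For the right choices,
\begin{align*}
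\err(\hat x)\le(1+\eps/8)(\sigma^2+3\eps/8)\le(1+\eps)\sigma^2 .
\end{align*}
Since $\kappa\le\rho$ and $\mu^2k^2\log(1/\eps)=O(\rho^2)$, the total time is at most \eqref{eq:time}.
\end{IEEEproof}

\section{Worst-case Necessary Running Time}\label{sec:NC}

It suffices to describe an instance by the Gram matrix of its atoms and of $y$, provided this matrix is rational. Rational vectors with that Gram matrix can be computed in polynomial time. One takes an $LDL^T$ factorization and writes each nonzero pivot $a/b=ab/b^2$ as a sum of rational squares, using the binary expansion of $ab$.

Both reductions replace each atom of a small instance by $r$ atoms. This multiplies $k$ by $r$ and divides $\mu$ by $r$. A similar expansion of a Gram matrix was used by Bukh and Cox \cite{BukhCox} to construct nearly orthogonal vectors.

\subsection{Dependence on the accuracy}

We need a hard bilinear problem whose matrix has bounded entries and a small spectral norm. For a matrix $B$, let $\beta(B)=\max v^TBw$, over all $v,w$ with entries in $[-1,1]$.

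\begin{lemma}\label{lem:flat}
A randomized polynomial-time algorithm maps any sufficiently large 3-CNF formula with $N$ clauses to an integer $M\le N(\log N)^{O(1)}$, a rational $b$, and an integer matrix $B$ with $\Theta(M)$ rows and columns in total and entries $O(1)$. With probability at least $0.9$, we have $\|B\|=O(\sqrt M)$ and, for an absolute constant $g>0$,
\begin{align*}
\beta(B)\ge b\ \text{ if the formula is satisfiable},\qquad\beta(B)\le b-gM^{3/2}\ \text{ otherwise}.
\end{align*}
\end{lemma}

The proof is in Appendix~\ref{app:NC}.

\medskip
\begin{IEEEproof}\emph{(Theorem~\ref{th:main}, converse)}
Take $B$ from Lemma~\ref{lem:flat}, and let $P=\Theta(M)$ be its total number of rows and columns. For an integer $r\ge1$, set $k=Pr$, $n=2k$, and
\begin{align*}
E=-\frac\alpha r\begin{pmatrix}0&B\\B^T&0\end{pmatrix}\otimes\begin{pmatrix}1&-1\\-1&1\end{pmatrix}\otimes\mathbf 1_r\mathbf 1_r^T,\qquad\alpha=\frac{C_2\,\eps}{\lceil\sqrt M\rceil}.
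\end{align*}
The absolute constant $C_2$ is chosen below. The matrix $E$ has zero diagonal, and $\|E\|=2\alpha\|B\|=O(C_2\eps)$. If $\eps_0$ is small enough, then $\|E\|\le1/2$, so $G=I+E$ is the Gram matrix of a dictionary $A$. Let $y=A\mathbf 1_n$.

The entries of $E$ are $O(\alpha/r)$, so $\mu k/\eps\le C_3\sqrt M$ for an absolute constant $C_3\ge1$. Choose the least $r$ such that $k^\gamma\ge C_3\sqrt M$. Then $k^{2\gamma}=O(M)$, and the instance has size polynomial in $M$.

Let $\Qc$ be a support of size $k$, and let $\xi$ be the indicator vector of $\Qc^c$. The least squared error on $\Qc$ is the Schur complement expression
\begin{align*}
\xi^TG\xi-(E\xi)_\Qc^T\,G_{\Qc,\Qc}^{-1}\,(E\xi)_\Qc .
\end{align*}
The subtracted term lies between $0$ and $2\|E\|^2k$.

The atoms form $P$ pairs of blocks of size $r$. In each pair, take the difference between the proportions of the two blocks that lie in $\Qc^c$. These differences form a vector $(v,w)\in[-1,1]^P$, and
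\begin{align*}
\xi^TG\xi=k-2\alpha r\,v^TBw .
\end{align*}
Every sign vector $(v,w)$ is attained, by taking one whole block of each pair. Consequently
\begin{align*}
0\le k-2\alpha r\beta(B)-\sigma^2=O(C_2^2\eps^2k).
\end{align*}
The values of $2\alpha r\beta(B)$ in the two cases of Lemma~\ref{lem:flat} are separated by $2\alpha rgM^{3/2}=\Omega(C_2\eps k)$. Since $\sigma^2\le k$, an $\eps$-solution determines $\sigma^2$ to within $\eps k$. Take $C_2$ large and then $\eps_0$ small. An $\eps$-solution then decides satisfiability.

An algorithm as in the statement would do so in time $\exp(O(M^{\gamma'/\gamma}))M^{O(1)}=2^{o(N)}$, contradicting ETH.
\end{IEEEproof}

\subsection{Arbitrary approximation factors}

\begin{lemma}\label{lem:exact}
From a 3-CNF formula with $M$ clauses, one can compute in polynomial time an integer $N=\Theta(M)$ and an instance $(A^0,y^0,k_0)$ with $2N$ atoms, coherence at most $2/\sqrt N$, and $N\le k_0\le2N$. The formula is satisfiable if and only if $A^0x=y^0$ has a $k_0$-sparse solution.
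\end{lemma}

The proof is in Appendix~\ref{app:NC}.

\medskip
\begin{IEEEproof}\emph{(Theorem~\ref{th:any})}
Start from Lemma~\ref{lem:exact}. For $1\le j\le2N$ and $1\le i\le r$, define
\begin{align*}
a_{j,i}=\begin{pmatrix}a^0_j/\sqrt r\\ e_j\otimes(e_i-\mathbf 1_r/r)\end{pmatrix},\qquad y=\begin{pmatrix}\sqrt r\,y^0\\0\end{pmatrix},\qquad k=rk_0 .
\end{align*}
These atoms have unit norm, and the Gram matrix is rational. Atoms with the same $j$ are orthogonal, and the other inner products are $\langle a^0_j,a^0_{j'}\rangle/r$. Hence $n\le2k$ and $\mu k\le4\sqrt N$.

The second block forces every solution of $Ax=y$ to be constant in $i$. The first block then says that these constants solve $A^0x=y^0$. Thus $\sigma=0$ if and only if the formula is satisfiable.

Take the least $r$ with $k^\gamma\ge4\sqrt N$. Then $\mu\le k^{\gamma-1}$ and $k^{2\gamma}\le32N=O(M)$, and the reduction takes polynomial time. This proves both hardness claims. Finally, an approximation within any finite factor has zero error exactly when $\sigma=0$.
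\end{IEEEproof}

\section{Conclusions}

The worst-case cost of best $k$-term approximation follows \eqref{eq:law}. Coherence remains useful for every signal up to sparsities of order $1/\mu^2$, apart from logarithmic factors, even though the best atoms may then be arbitrarily ill-conditioned.

Our bounds do not match in their lower-order factors. In particular, we have not decided whether the running time $n^{O(\log n)}$ is needed to obtain an $\eps$-solution when $\mu k$ is a small constant and $\eps$ is a much smaller one. Also, the enumeration of hints makes the algorithm a complexity result rather than a practical method. It would be interesting to know whether the hints can be found efficiently for structured dictionaries.

\appendices

\section{Proof of the results of section~\ref{sec:pursuit}}\label{app:pursuit}

\begin{IEEEproof}\emph{(Lemma~\ref{lem:extend})}
Let $b=|\Bc|$ and $\Fc=\bar\Zc\setminus\Zc$. Let $U$ be the matrix such that $Uf=(\sqrt p\,f_\Qc,f_\Zc)$, and let the columns of $O$ be a $*$-orthonormal basis of $V$. We use the orthonormal coordinates $\xi=(\xi_1,\xi_2)$ on $V\times\R^\Bc$ given by $f=O\xi_1$ and $h=\xi_2/\sqrt p$.

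The vector $g=f+G_\Bc h$ has new seminorm $\|(J+\Delta)\xi\|$, and $g_\Fc=(T+\Gamma)\xi$, where
\begin{align*}
J=\begin{pmatrix}UO&0\\0&I\end{pmatrix},\quad
\Delta=\begin{pmatrix}0&UE_\Bc/\sqrt p\\\sqrt p\,O_{\Bc,:}&E_{\Bc,\Bc}\end{pmatrix},\quad
T=\begin{pmatrix}O_{\Fc,:}&0\end{pmatrix},\quad
\Gamma=\begin{pmatrix}0&E_{\Fc,\Bc}/\sqrt p\end{pmatrix}.
\end{align*}
We have $J^TJ=I$ and $D(\xi)=\|\Delta\xi\|^2$. Row $j$ of $O$ has squared norm $\ell_j\le8$ for $j\in\Bc$. Using \eqref{eq:param} and $\mu^2\theta^2=p^2$, we get
\begin{align*}
\delta:=\|\Delta\|_F^2+\|\Gamma\|_F^2\le b\Bigl(\mu^2(|\Qc|+b)+\frac{\mu^2|\bar\Zc|}p+8p\Bigr)\le10pb .
\end{align*}
The removed vectors are mutually orthogonal, so $r\le4\delta\le40pb$.

\emph{Admissibility.} For $\xi\in X$ we have $\|(J+\Delta)\xi\|\ge\|\xi\|/2$. Thus $\xi\mapsto g$ is injective on $X$, and the new seminorm is a norm on the new $V$. The dimension of $V$ grows by $b-r$, while that of $W_\Qc$ grows by at most $b$. For a free $j\notin\Bc$, since $\mu^2b\le p$,
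\begin{align*}
|g_j|\le\|\xi_1\|+\mu\sqrt{b/p}\,\|\xi_2\|\le\sqrt2\,\|\xi\|\le2\sqrt2\,\|(J+\Delta)\xi\| .
\end{align*}
Hence the new leverages are at most $8$.

\emph{Potential.} Let $\Pi$ be the orthogonal projector onto $X$. Put
\begin{align*}
K=J+\Delta\Pi,\quad Y=J^T\Delta\Pi,\quad N_0=I+T^TT,\quad N=K^TK+(T+\Gamma)^T(T+\Gamma).
\end{align*}
The old potential is $\ln\det N_0$. The new one is the logarithm of the ratio of the determinants of $N$ and $K^TK$, both restricted to $X$. The generalized eigenvalues of the pair $(N,K^TK)$ are at least one. By interlacing, the new potential is therefore at most $\ln\det N-\ln\det K^TK$.

Since $\|Y\|\le1/2$, we have $|\tr Y^i|\le2^{2-i}\|Y\|_F^2$ for $i\ge2$. Also $K^TK\succeq K^TJJ^TK$. The power series of the logarithm gives
\begin{align}
\ln\det K^TK\ge2\ln\det(I+Y)\ge2\tr Y-2\delta. \label{eq:den}
\end{align}
Next,
\begin{align*}
N-N_0=Y+Y^T+\Pi\Delta^T\Delta\Pi+\Gamma^T\Gamma+T^T\Gamma+\Gamma^TT .
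\end{align*}
The matrix $N_0^{-1}\preceq I$ is block diagonal, whereas the diagonal blocks of $T^T\Gamma$ vanish. By concavity of $\ln\det$,
\begin{align}
\ln\det N-\ln\det N_0\le\tr\bigl(N_0^{-1}(N-N_0)\bigr)\le2\tr(N_0^{-1}Y)+\delta. \label{eq:num}
\end{align}
The matrix $C=I-N_0^{-1}$ has norm at most one and is supported on the upper left block. That block of $J^T\Delta$ is zero, so $\tr(CJ^T\Delta)=0$. It follows that
\begin{align*}
|\tr(CY)|=\bigl|\tr\bigl(CJ^T\Delta(I-\Pi)\bigr)\bigr|\le\|\Delta\|_F\sqrt r\le2\delta .
\end{align*}
By \eqref{eq:den} and \eqref{eq:num}, the potential increases by at most $3\delta-2\tr(CY)\le7\delta\le70pb$.
\end{IEEEproof}

\medskip
\begin{IEEEproof}\emph{(Lemma~\ref{lem:sample})}
Let $z$ equal $w/a$ outside $\Qc$ and zero on $\Qc$. Then $\|z\|_\infty=1$, $\|z\|_1\le s\le3k$, and $|z_j|\le\eta<1/20$ for $j\notin\Sc$. By \eqref{eq:decomp}, the vector
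\begin{align}
f=(u-G_\Qc w_\Qc)/a=z+Ez+\nu/a \label{eq:f}
\end{align}
belongs to $W_\Qc=V$. On $\Qc\cup\Zc$, the entries of $z+\nu/a$ are at most $2\eta$ in magnitude. The total weight in the seminorm is $p|\Qc|+|\Zc|\le2\theta^2$.

An index $i$ with $|z_i|=1$ lies in $\Sc\setminus\Qc$ and is therefore free. Since $\ell_i\le1$,
\begin{align*}
1-\mu s-\eta\le|f_i|\le\|f\|_*\le\sqrt2\,\theta(\mu s+2\eta).
\end{align*}
Hence $1\le4(ps+\theta\eta)$, and \eqref{eq:roundcost} absorbs any constant number of hints.

Apply Lemma~\ref{lem:maurey} with the weights of the seminorm and $t=\lceil ps\rceil+\lceil800\mu^2s^2\ln(8n)\rceil$. This gives a vector $\tilde z$, described by $t+1$ hints, with
\begin{align*}
\|E(z-\tilde z)\|_\infty\le1/20,\qquad\|E(z-\tilde z)\|_*^2\le8p^2s^2/t\le8ps .
\end{align*}
Let $\hat f$ be the $*$-orthogonal projection of $E\tilde z$ onto $V$. Since $f\in V$,
\begin{align*}
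\|f-\hat f\|_*^2\le\|f-E\tilde z\|_*^2\le16ps+16\theta^2\eta^2 .
\end{align*}

We improve $\hat f$ by perceptron updates \cite{Novikoff}. For a free $j$, let $\varphi_j\in V$ represent the linear form $g\mapsto g_j$ on $V$, so that $\|\varphi_j\|_*^2=\ell_j\le1$. While some free $j$ has $|f_j-\hat f_j|>1/20$, give $j$ and the sign of $f_j-\hat f_j$ as a hint, and add $\varphi_j/20$ with this sign to $\hat f$. Each update decreases $\|f-\hat f\|_*^2$ by at least $1/400$. There are thus $O(ps+\theta^2\eta^2)$ updates.

At the end, \eqref{eq:f} shows that $|\hat f_j-(E\tilde z)_j-z_j|<3/20$ for every free $j$. Let
\begin{align*}
\Bc=\bigl\{j\text{ free}:|\hat f_j-(E\tilde z)_j|>1/4\bigr\}.
\end{align*}
This set contains no index outside $\Sc$, and it contains every index with $|z_j|\ge1/2$.
\end{IEEEproof}

\section{Proof of the results of section~\ref{sec:round}}\label{app:round}

\begin{IEEEproof}\emph{(Proposition~\ref{prop:local})}
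We identify vectors of $\R^\Qc$ with their extensions by zero. Starting from $X=\R^\Qc$, repeatedly pass to the orthogonal complement of a vector $h\in X$ with $\|E_{\Qc,\Qc}h\|>\|h\|/2$, as long as one exists. The resulting space has codimension $d\le4\|E_{\Qc,\Qc}\|_F^2\le16\mu^2k^2$, and
\begin{align}
\tfrac12\|h\|^2\le\|Ah\|^2\le\tfrac32\|h\|^2\qquad(h\in X). \label{eq:reg}
\end{align}
Let $\Pi$ be the orthogonal projector of $\R^\Qc$ onto $X$.

\emph{An affine space of dimension $d$.} Let $z$ equal $\xs$ outside $\Qc$ and zero on $\Qc$, so that $\|z\|_1\le42\sqrt k$. Apply Lemma~\ref{lem:maurey} with $s=42\lceil\sqrt k\rceil$, $t=\lceil\mu^2k^2\rceil$, and unit weights on $\Qc$. Then $t$ hints describe a vector $\tilde z$ with $\|(E(z-\tilde z))_\Qc\|=O(1)$. Put $b=(u-E\tilde z)_\Qc$ and
\begin{align*}
\mathcal A=\{x\in\R^\Qc:\Pi(G_{\Qc,\Qc}x-b)=0\}.
\end{align*}
By \eqref{eq:reg}, the restriction of $\Pi G_{\Qc,\Qc}$ to $X$ has an inverse of norm at most $2$. In particular $\dim\mathcal A=d$. With $e=y-A\xs$, we have
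\begin{align*}
b-G_{\Qc,\Qc}\xs_\Qc=(E(z-\tilde z))_\Qc+A_\Qc^Te,
\end{align*}
and $\|\Pi A_\Qc^Te\|\le\sqrt{3/2}\,\sigma$ by \eqref{eq:reg}. So $\mathcal A$ contains a point $x^\circ$ with $\|x^\circ-\xs_\Qc\|=O(1)$. As $|\Qc|\le2k$, it satisfies
\begin{align}
\|x^\circ-\xs\|_1=O(\sqrt k). \label{eq:xcirc}
\end{align}

\emph{A net in $\mathcal A$.} Let $H$ be the direction space of $\mathcal A$. Among the linear forms $h\mapsto h_j$ on $H$, with $j\in\Qc\setminus\Qs$, choose a basis of their span of maximal volume, as for barycentric spanners \cite{AK}. Its index set $\mathcal J$ is given by at most $d$ hints. By Cramer's rule, each of these forms is a combination of the chosen ones with coefficients in $[-1,1]$. Hence
\begin{align}
\|h_{\Qc\setminus\Qs}\|_1\le n^2\|h_{\mathcal J}\|\qquad(h\in H). \label{eq:spanner}
\end{align}
Let $q(h)=\|Ah\|^2+\|h_{\mathcal J}\|^2$, and let $x^c$ minimize $\err(x)+\|x_{\mathcal J}\|^2$ over $\mathcal A$. Since $\xs_{\mathcal J}=0$, \eqref{eq:xcirc} shows that the value of this objective at $x^\circ$ is $O(k)$. Therefore $q(x^\circ-x^c)=O(k)$.

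Compute a rational $q$-orthogonal basis of $H$. Discard its vectors with $q=0$, and scale the others so that $1\le q\le4$. The coordinates of $x^\circ-x^c$ on the remaining vectors are $O(\sqrt k)$. A grid centered at $x^c$, with $(n/\eps)^{O(d)}$ points, thus contains a point $x^0$ such that $h=x^\circ-x^0$ has $q(h)\le\eps^2/(64n^4)$. Our list consists of these grids, for all choices of the hints.

\emph{The vector $x^1$.} Write $h=h'+h''$, with $h'$ supported on $\Qs$ and $h''$ on $\Qc\setminus\Qs$. By \eqref{eq:spanner}, $\|h''\|_1\le\eps/8$, and so $\|Ah'\|\le\|Ah\|+\|h''\|_1\le\eps/4$. Let $x^1=\xs-h'$, which is supported on $\Qs$. Since $e$ is orthogonal to the atoms of $\Qs$,
\begin{align*}
\err(x^1)=\sigma^2+\|Ah'\|^2\le\sigma^2+\eps/8 .
\end{align*}
Finally $x^1-x^0=(\xs-x^\circ)+h''$, so \eqref{eq:local} holds when $C_1$ is large enough.
\end{IEEEproof}

\medskip
\begin{IEEEproof}\emph{(Proposition~\ref{prop:round})}
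Let $\tau=\eps/(40k)$, and let $\mathcal X_j$ consist of the points of $\{0\}\cup(x^0_j+\tau\mathbb Z)$ within distance $\Lambda$ of $x^0_j$. Move each nonzero entry $x^1_j$ towards $x^0_j$ until it belongs to $\mathcal X_j$. The resulting vector $x^2$ is $k$-sparse, with $\|x^2-x^0\|_1\le\Lambda$ and $\|x^2-x^1\|_1\le k\tau$. Hence $\err(x^2)\le\err(x^1)+\eps/8$.

\emph{Linearization.} By Lemma~\ref{lem:maurey}, $O(1+\mu^2\Lambda^4\eps^{-2}\log n)$ hints describe a vector $g$ with
\begin{align*}
\|E(x^2-x^0)-g\|_\infty\le\eps/(16\Lambda).
\end{align*}
Let $X_1,\dots,X_n$ be independent random variables with $X_j\in\mathcal X_j$. Put $\xi=X-x^0$ and $\bar\xi=\mathbb E\xi$, and let $c=A^T(y-Ax^0)$. We minimize
\begin{align}
\err(x^0)+\sum_j\mathbb E\bigl(\xi_j^2-2c_j\xi_j\bigr)+g^T\bar\xi \label{eq:lp}
\end{align}
subject to
\begin{align*}
\sum_j\mathbb P(X_j\ne0)\le k,\qquad\sum_j\mathbb E|\xi_j|\le\Lambda,\qquad\|E\bar\xi-g\|_\infty\le\frac\eps{16\Lambda}.
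\end{align*}
This is a linear program in the laws of the $X_j$, of size polynomial in $n/\eps$. The point mass at $x^2$ is feasible.

Since $E$ has zero diagonal, $\mathbb E\err(X)$ equals \eqref{eq:lp} with $g^T\bar\xi$ replaced by $\bar\xi^TE\bar\xi$. At any feasible point, these two terms differ by at most $\eps/16$. An optimal solution therefore satisfies
\begin{align*}
\mathbb E\err(X)\le\err(x^2)+\eps/8\le\err(x^1)+\eps/4 .
\end{align*}

\emph{Rounding.} Let $\pi_j=\mathbb P(X_j\ne0)$ and $\omega_j=\mathbb E[X_j\mid X_j\ne0]$, with $\omega_j=0$ if $\pi_j=0$. Keep $\omega$ fixed and define, on $[0,1]^n$,
\begin{align*}
\Phi(\pi)=\Bigl\|y-\sum_j\pi_j\omega_ja_j\Bigr\|^2+(1+\mu)\sum_j\omega_j^2\pi_j(1-\pi_j).
\end{align*}
We have $\mathbb E\err(X)=\err(\mathbb EX)+\sum_j\operatorname{Var}X_j$ and $\operatorname{Var}X_j\ge\omega_j^2\pi_j(1-\pi_j)$. So initially $\Phi(\pi)\le(1+\mu)\,\mathbb E\err(X)$.

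The function $\Phi$ is concave in each coordinate. It is also concave in each direction $e_i-e_j$, because
\begin{align*}
\|\omega_ia_i-\omega_ja_j\|^2\le(1+\mu)(\omega_i^2+\omega_j^2).
\end{align*}
While two coordinates $\pi_i,\pi_j$ are fractional, move in the direction $\pm(e_i-e_j)$ to the better endpoint of the feasible segment. This preserves $\sum_j\pi_j$, does not increase $\Phi$, and makes one more coordinate integral. If one fractional coordinate remains, round it to the better of $0$ and $1$. Since $k$ is an integer, we still have $\sum_j\pi_j\le k$.

The vector $\hat x=(\pi_j\omega_j)_j$ is then $k$-sparse, and $\err(\hat x)=\Phi(\pi)$.
\end{IEEEproof}

\section{Proof of the results of section~\ref{sec:NC}}\label{app:NC}

\begin{IEEEproof}\emph{(Lemma~\ref{lem:flat})}
We use the following standard consequence of the quasi-linear PCP theorem \cite{Dinur} and of the linear-size gap-preserving reductions of \cite{PY}. There is a constant $g_0>0$ and a polynomial-time map from formulas with $N$ clauses to multigraphs of bounded degree with $M\le N(\log N)^{O(1)}$ edges, together with an integer $t\in[M/2,M]$. The maximum cut has size at least $t$ if the formula is satisfiable, and at most $(1-g_0)t$ otherwise. We may assume that $M$ is large and that there is no isolated vertex, so there are at most $2M$ vertices.

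Let $D$ be the signed incidence matrix, with one row per edge. Let $R$ be an $M'\times M$ matrix of independent random signs, where $M'=CM$ for a large constant $C$. Put $B=RD$. This is the usual random embedding of $\ell_2$ into $\ell_1$ \cite{FLM}. Since the degree is bounded, $\|D\|$ and the entries of $B$ are $O(1)$. Also $\|R\|=O(\sqrt{M'})$ with probability $1-o(1)$ \cite[Theorem 4.4.5]{Vershynin}.

Let $\phi(c)$ be the expected absolute value of a sum of $c$ independent signs. It is nondecreasing, and $\phi(c)\sim\sqrt{2c/\pi}$. If a sign vector $w$ defines a cut of size $c$, then $Dw$ has $c$ nonzero entries, all equal to $\pm2$. Thus $\mathbb E\|Bw\|_1=2M'\phi(c)$. By the bounded differences inequality, for any $\eta>0$,
\begin{align*}
\mathbb P\Bigl(\bigl|\|Bw\|_1-2M'\phi(c)\bigr|>2\eta M'\sqrt M\Bigr)\le2\exp(-\eta^2M'/2).
\end{align*}
For large $M$ we have $\phi(t)-\phi(\lfloor(1-g_0)t\rfloor)\ge4\eta\sqrt M$, with $\eta>0$ depending only on $g_0$. Choose $C$ so that a union bound over the at most $4^M$ sign vectors applies.

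Now $\beta(B)$ is the maximum of $\|Bw\|_1$ over sign vectors $w$. With probability $1-o(1)$, it is at least $2M'(\phi(t)-\eta\sqrt M)$ in the satisfiable case, and at most $2M'(\phi(t)-3\eta\sqrt M)$ otherwise. Take for $b$ a rational number slightly below the first bound.
\end{IEEEproof}

\medskip
\begin{IEEEproof}\emph{(Lemma~\ref{lem:exact})}
After increasing $M$ by a constant factor, we may assume that each clause has three distinct variables and that each variable occurs in at least two clauses.

\emph{A linear system.} Introduce one unknown for each clause and each of its seven satisfying assignments, with truth values $\pm1$. Require that the unknowns of each clause sum to one. To an occurrence of a variable in a clause, associate the sum of the unknowns of that clause, weighted by the value they give to the variable. Arrange the occurrences of each variable in a cycle, and require that the sum of each occurrence equal that of its successor.

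This gives a system $Bw=b$ in which each column has seven nonzero entries, all equal to $\pm1$, and $b$ is a $0/1$ vector with $M$ ones. An $M$-sparse solution must select exactly one assignment per clause, with coefficient one, and these assignments must agree. So one exists if and only if the formula is satisfiable. Repeat columns until their number $N$ is a power of four, with $7M\le N<28M$.

\emph{An incoherent dictionary.} Let $H$ be an $N\times N$ Hadamard matrix with entries $\pm1$. Put $\delta^2=(2\sqrt N+1)/7$ and $c_i=C^i$ for $1\le i\le N$, where $C=(N+2)!$. Define
\begin{align*}
A^0=\begin{pmatrix}H/(\sqrt N+1)&I\\\delta B/(\sqrt N+1)&0\end{pmatrix},\qquad y^0=\begin{pmatrix}c\\\delta b\end{pmatrix},\qquad k_0=N+M .
\end{align*}
The atoms have unit norm, the coherence is at most $2/\sqrt N$, and the Gram matrix is rational. Up to scaling, the representations of $y^0$ are the pairs $(w,v)$ with $Bw=b$ and $Hw+v=c$. An $M$-sparse solution $w$ thus gives a $k_0$-sparse representation.

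Conversely, let $(w,v)$ be a $k_0$-sparse representation. Let $\mathcal I$ be the support of $w$, and let $\mathcal J$ be the set of zeros of $v$. Then $|\mathcal I|-|\mathcal J|\le M$. We claim that the rows of $H_{\mathcal J,\mathcal I}$ are linearly independent modulo the row space of $B_{\mathcal I}$.

If not, some minimal dependence among the rows of these two matrices involves a row of $H$. By Cramer's rule, its coefficients can be taken to be integers of magnitude at most $N!$. Apply this dependence to $w_{\mathcal I}$. We obtain a vanishing integer combination of the entries of $b$ and $c_{\mathcal J}$. If $i$ is the largest index such that $c_i$ occurs in it, then
\begin{align*}
C^i\le N!\,\bigl(M+(N-1)C^{i-1}\bigr)<C^i,
\end{align*}
which is impossible.

The claim gives $\operatorname{rank}B_{\mathcal I}\le|\mathcal I|-|\mathcal J|\le M$. Since $b$ lies in the range of $B_{\mathcal I}$, the system $Bw=b$ has an $M$-sparse solution.
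\end{IEEEproof}

\end{document}
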